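\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title[Sphericity in regularity $C^2$]{Sphericity of a Levi-nondegenerate hypersurface in regularity $C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kossovskiy and Zaitsev recently characterized the spherical strictly pseudoconvex hypersurfaces of class $C^k$ in $\C^2$ for $k>7/2$. We give a necessary and sufficient condition for sphericity in the regularity $C^2$, in every dimension and for every Levi signature. The condition is a weak form of the zero curvature equation which involves only two derivatives of the defining function. The main tool is a Morera condition along stationary discs. As an application, sphericity is equivalent to the vanishing of the CR curvature in the sense of distributions for hypersurfaces of class $C^4$ in $\C^2$, and of class $C^3$ in higher dimensions.
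\end{abstract}

\maketitle

\section{Introduction}

Consider a Levi-nondegenerate real hypersurface $M\subset\C^N$, $N=n+1\ge2$, of class $C^2$, and a point $p\in M$. The model for $M$ is the hyperquadric
\[
Q=\{\langle Z,Z\rangle=1\},\qquad \langle Z,Z\rangle=\sum_{j=1}^N\epsilon_j|Z_j|^2,\qquad \epsilon_j=\pm1,\quad \epsilon_1=\epsilon_N=1,
\]
with the same Levi signature. If $M$ is strictly pseudoconvex, $Q$ is the unit sphere. We say that $M$ is \emph{spherical at $p$} if there is a homeomorphism from a neighborhood of $p$ in $M$ onto an open subset of $Q$ which is CR and has a CR inverse.

For smooth $M$, the theory of Cartan, Tanaka and Chern--Moser \cite{Ca,Ta,CM} decides sphericity by means of a curvature. This curvature involves six derivatives of the defining function for $n=1$ and four for $n\ge2$, whereas the Levi form involves only two. Kossovskiy and Zaitsev \cite{KZ2} posed the following problem, in the strictly pseudoconvex case.

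\medskip
\noindent\textbf{Problem.} Characterize the spherical hypersurfaces of class $C^k$ in $\C^{n+1}$ when $2\le k<7$.
\medskip

Using their analytic regularizability theory \cite{KZ1}, they solved the Problem for strictly pseudoconvex hypersurfaces in $\C^2$ with $k>7/2$. For $2\le k\le7/2$ they gave a sufficient condition. They also showed that Cartan's criterion holds in the class $C^6$, and deferred higher dimensions to a sequel. In this paper we solve the Problem for all $k\ge2$, all $n\ge1$ and all signatures.

We start with the objects used in \cite{KZ2}. Write $Z=(z,w)\in\C^n\times\C$, and let $\rho$ be a defining function of $M$ with $\rho_w\ne0$. A dot denotes the complex bilinear pairing, and $\rho_{ZZ}(V,V')=\sum\rho_{Z_jZ_k}V_jV'_k$. For $\xi\in\C^n$ put $T_j(\xi)=\partial_{z_j}+\xi_j\partial_w$, and define on $M$
\begin{equation}\label{Phi}
\theta_j=-\frac{\rho_{z_j}}{\rho_w},\qquad \Phi_{jk}=-\frac1{\rho_w}\,\rho_{ZZ}\bigl(T_j(\theta),T_k(\theta)\bigr).
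\end{equation}
The fields $T_j(\theta)$ span $T^{1,0}M$ and $\Phi_{jk}=T_j(\theta)\theta_k$, so neither $\theta$ nor $\Phi$ depends on $\rho$. The function $\theta$ is $C^1$, while $\Phi$ is only continuous. By Levi-nondegeneracy, $dz_j,dw,d\theta_j$ form a continuous complex coframe on $M$. In other words,
\[
X=(z,w,\theta)\colon M\to\C^{2n+1}_{(z,w,\xi)}
\]
is a totally real embedding \cite{We}. Put
\[
\omega=dz_1\wedge\dots\wedge dz_n\wedge dw\wedge d\theta_1\wedge\dots\wedge d\theta_n,
\]
and let $\cL_j$ and $\mathcal W$ be the members of the dual frame corresponding to $d\theta_j$ and $dw$. The $\cL_j$ are the basic regularizing $(0,1)$ sections of \cite{KZ2}.

For $\alpha,\beta\in\C^n$ we write $\Phi_\alpha=\sum\Phi_{jk}\alpha_j\alpha_k$, and likewise for other symmetric matrices. We also write $\cL_\beta=\sum\beta_j\cL_j$ and $\partial_\beta=\sum\beta_j\partial/\partial\xi_j$. If $n=1$, we set $s=2$ and call every pair $(\alpha,\beta)$ \emph{admissible}. If $n\ge2$, we set $s=1$ and call a pair \emph{admissible} when $\alpha\cdot\beta=0$. The \emph{zero curvature equation} is
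\begin{equation}\label{curv}
\cL_\beta^{2s}\Phi_\alpha=0\quad\text{for all admissible }(\alpha,\beta).
\end{equation}
For $n=1$ it reads $\cL^4\Phi=0$. For $n\ge2$ it says that the trace-free part of $(\cL_l\cL_m\Phi_{jk})$ is zero. For real-analytic $M$ it is classical that \eqref{curv} holds at a point exactly when the Cartan invariant, respectively the Chern--Moser tensor, vanishes there (see \cite{Ca,Ch,KZ2,Me}). Both conditions depend only on the $(2s+2)$-jet of $M$, so the same is true in the class $C^{2s+2}$.

In the class $C^2$ the coefficients of $\cL_j$ are merely continuous, and \eqref{curv} has no direct meaning even for distributions. However, $\cL_\beta$ acts on holomorphic functions of $X$ as $\partial_\beta$, so we can use these as test functions. The next definition requires that integration by parts leave only terms in which the cutoff is differentiated. It is modeled on hyperfunctions on $C^1$ totally real manifolds \cite{HW}.

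\begin{definition}\label{weak}
The equation \eqref{curv} holds \emph{weakly near $p$} if $p$ has a neighborhood $U\subset\C^N$ with the following property. For every admissible pair, every $\chi\in C_c^\infty(U)$ and every neighborhood $W\subset\C^{2n+1}$ of $X(M\cap\supp d\chi)$, there is a constant $C$ such that
\begin{equation}\label{weakineq}
\Bigl|\int_M\chi\,\Phi_\alpha\,(\partial_\beta^{2s}F)\circ X\;\omega\Bigr|\le C\sup_W|F|\qquad\text{for all entire functions }F.
\end{equation}
\end{definition}

Our main result is as follows.

\begin{theorem}\label{main}
A Levi-nondegenerate real hypersurface $M\subset\C^{n+1}$, $n\ge1$, of class $C^2$ is spherical at $p$ if and only if \eqref{curv} holds weakly near $p$. If the Levi form is indefinite, the equivalence with $Q$ is then biholomorphic near $p$, and so $M$ is real-analytic near $p$.
\end{theorem}

Remark~\ref{test} turns this criterion into the convergence to zero of explicit Gaussian integrals of $\Phi$. The proof gives three further criteria. To state them, we associate to a symmetric bilinear map $\Gamma\colon\C^N\times\C^N\to\C^N$ the cubic matrix polynomial
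\begin{equation}\label{PG}
P[\Gamma](\xi)_{jk}=(\xi,-1)\cdot\Gamma\bigl(T_j(\xi),T_k(\xi)\bigr).
\end{equation}
For $n=1$ every cubic polynomial arises in this way. By \eqref{Phi}, the equality $\Phi=P[\Gamma](\theta)$ at a point of $M$ means that
\begin{equation}\label{umb}
\rho_{ZZ}(V,V)=\partial\rho\cdot\Gamma(V,V)\qquad\text{for all }V\in T^{1,0}M\text{ at that point}.
\end{equation}

Let $\Delta$ be the unit disc, $\T$ its boundary, and $\mathcal A$ the disc algebra. Following Lempert \cite{L1}, a disc $f\in\mathcal A^N$ with $f(\T)\subset M$ is \emph{stationary} if there is a continuous $\lambda>0$ on $\T$ such that $g=\zeta\lambda\,\partial\rho(f)$ belongs to $\mathcal A^N$.

\begin{definition}
A stationary disc $f$, with $\lambda$ and $g$ as above, satisfies the \emph{Morera condition} if $\zeta\lambda\,\rho_{ZZ}(f)(V,V)\in\mathcal A$ for every $V\in\mathcal A^N$ with $g\cdot V=0$.
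\end{definition}

\begin{theorem}\label{equiv}
For $M$ and $p$ as in Theorem~\ref{main}, the following are equivalent.
\begin{itemize}
\item[(a)] $M$ is spherical at $p$.
\item[(b)] There are a vector $\nu=(0,\kappa)$ transversal to $M$ at $p$, and a holomorphic $\Gamma$ on the side of $M$ into which $\nu$ points, such that $P[\Gamma(q+t\nu)](\theta(q))\to\Phi(q)$ as $t\downarrow0$, uniformly for $q\in M$ near $p$.
\item[(c)] The equation \eqref{curv} holds weakly near $p$.
\item[(d)] There are holomorphic $\Gamma_l$ on a fixed neighborhood of $p$ in $\C^N$ such that $P[\Gamma_l(q)](\theta(q))\to\Phi(q)$ as $l\to\infty$, uniformly for $q\in M$ near $p$.
\item[(e)] All stationary discs contained in some neighborhood of $p$ satisfy the Morera condition.
\end{itemize}
\end{theorem}

With a few more derivatives, ordinary test functions suffice.

\begin{theorem}\label{distr}
Let $M\subset\C^{n+1}$ be Levi-nondegenerate, of class $C^4$ if $n=1$ and of class $C^3$ if $n\ge2$. Then $M$ is spherical at $p$ if and only if
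\begin{equation}\label{distreq}
\int_M\cL_\beta^s\Phi_\alpha\;\cL_\beta^s\psi\;\omega=0
\end{equation}
for all admissible pairs and all $\psi\in C^s_c(M)$ supported near $p$. In particular, for $n\ge2$, a Levi-nondegenerate hypersurface of class $C^4$ is spherical if and only if its Chern--Moser tensor vanishes.
\end{theorem}

For $n=1$, Theorem~\ref{distr} lowers the regularity in the zero curvature theorem of \cite{KZ2} from $C^6$ to $C^4$.

The sufficient condition of \cite{KZ2} is that $\Phi,\cL\Phi,\cL^2\Phi,\cL^3\Phi$ be $C^1$ and that $\cL^4\Phi=0$. It implies \eqref{weakineq} by the identity \eqref{green} below, so its sufficiency is contained in Theorem~\ref{main}. It is not necessary in the class $C^2$, as a shear of the kind familiar from boundary regularity theory shows.

\begin{example}
For $3/2<\gamma<2$ let $M=\{\im w=|z+w^\gamma|^2\}$, where $w^\gamma$ is a branch on $\{\im w\ge0\}$. Near $0$ this is a $C^1$ hypersurface, analytic off the origin. On it we have $|z+w^\gamma|\le|w|^{1/2}$. Hence all second derivatives of $\rho=|z+w^\gamma|^2-\im w$ have limits at $0$ along $M$, the worst one being $\rho_{ww}=O(|w|^{\gamma-3/2})$. Thus $M$ is $C^2$ and strictly pseudoconvex at $0$. It is spherical via $(z,w)\mapsto(z+w^\gamma,w)$. But off the origin
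\[
\Phi=\gamma(\gamma-1)w^{\gamma-2}\theta^3,\qquad \cL^3\Phi=6\gamma(\gamma-1)w^{\gamma-2},
\]
so $\cL^3\Phi$ is unbounded.
\end{example}

The proof in \cite{KZ2} glues two complex structures and applies a Newlander--Nirenberg theorem, which needs more than continuity of $\Phi$. We construct the equivalence directly instead, as Lempert's circular representation \cite{L1}. For smooth convex domains, Lempert \cite{L2} and Bland--Duchamp \cite{BD} showed that second order data along extremal discs, and the failure of this representation to be holomorphic, are moduli of the domain. Section~3 follows that idea. What we add is the link between these data and $\Phi$, and a local argument that works with two derivatives and in any signature.

Stationary discs for smoother perturbations of hyperquadrics were constructed by Blanc-Centi \cite{BC}. Solving a disc equation with $C^1$ data by a contraction in $L^p$ is a known device, see Sukhov \cite{Su}. We also use the Gaussian approximation of Baouendi--Treves \cite{BT} and Pinchuk's scaling method \cite{Pi}. Other sphericity criteria involving stationary discs, for analytic and for $C^{12}$ hypersurfaces in $\C^2$, are due to Bertrand, Della Sala and Lamel \cite{BDL1,BDL2}. The case $\Gamma=0$ of \eqref{umb} is the characterization of hyperquadrics studied by Detraz and Tr\'epreau \cite{DT}. We do not study the finer boundary regularity of the equivalence, for which see \cite{Kh,KZ2,Su}.

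\section{The zero curvature equation in the weak sense}

\subsection{Integration by parts}
For $u\in C^1_c(M)$ we have
\begin{equation}\label{stokes}
\int_M(\cL_ju)\,\omega=\int_M(\mathcal Wu)\,\omega=0.
\end{equation}
Indeed, each integrand is, up to sign, the wedge product of $du$ with the differentials of $2n$ functions of class $C^1$. Stokes' theorem applies after approximating these functions in $C^1$. We shall also use the identity
\begin{equation}\label{green}
u\,D^{2s}F-F\,D^{2s}u=D\sum_{j=0}^{2s-1}(-1)^jD^ju\;D^{2s-1-j}F,
\end{equation}
valid for any derivation $D$.

\subsection{Holomorphic solutions}
Let $\mathcal P$ be the space of all polynomials $P[\Gamma]$. Expanding \eqref{PG}, we see that $P\in\mathcal P$ if and only if
\begin{equation}\label{cubic}
P_\alpha(\xi)=a(\alpha)+b(\alpha;\xi)+(\alpha\cdot\xi)\,c(\alpha;\xi)+(\alpha\cdot\xi)^2d(\xi),
\end{equation}
where $a,b,c,d$ are polynomials in $(\alpha,\xi)$ of bidegrees $(2,0)$, $(2,1)$, $(1,1)$, $(0,1)$.

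\begin{lemma}\label{alg}
\emph{(i)} A symmetric matrix polynomial $P(\xi)$ satisfies $\partial_\beta^{2s}P_\alpha=0$ for all admissible pairs if and only if $P\in\mathcal P$.

\emph{(ii)} Let $S_l(Z,\xi)$ be holomorphic symmetric matrix functions on a polydisc. Suppose that $\partial_\beta^{2s}(S_l)_\alpha\to0$ locally uniformly for each admissible pair. Then there are holomorphic $\Gamma_l(Z)$ such that $S_l-P[\Gamma_l]\to0$ locally uniformly.
\end{lemma}

\begin{proof}
(i) This is clear for $n=1$, so let $n\ge2$. Since $\partial_\beta(\alpha\cdot\xi)=0$, the polynomials \eqref{cubic} are solutions. Conversely, we may assume that the solution $P$ is homogeneous in $\xi$ of degree $m\ge2$. Taking $\beta=\xi$ shows that $P_\alpha(\xi)$ vanishes on the irreducible quadric $\alpha\cdot\xi=0$. So $P_\alpha=(\alpha\cdot\xi)c(\alpha;\xi)$, and $c$ satisfies the same equations. If $m=2$, we are done. If $m\ge3$, the same argument gives $c=(\alpha\cdot\xi)d(\xi)$ with $\partial_\beta^2d=0$ for all $\beta$, so $d$ is linear.

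(ii) By (i), the functionals $P\mapsto\partial_\xi^I\partial_\beta^{2s}P_\alpha$ with $|I|=4-2s$ have no common nonzero kernel on homogeneous quartics. Hence they span the dual space. This means that every fourth order $\xi$-derivative of an entry of $S_l$ is a fixed linear combination of functions $\partial_\xi^I\partial_\beta^{2s}(S_l)_\alpha$, and so it tends to zero. We may therefore replace $S_l$ by its cubic Taylor polynomial in $\xi$ at the center of the polydisc.

Let $\Pi$ be a linear projection of the finite dimensional space of cubic polynomials onto $\mathcal P$. By (i), $S_l-\Pi S_l\to0$. Applying a linear right inverse of $\Gamma\mapsto P[\Gamma]$ to $\Pi S_l$ gives $\Gamma_l$.
\end{proof}

\subsection{Gaussian approximation}
We recall the construction of \cite{BT}. Choose a matrix $\mathsf A\in GL(2n+1,\C)$ which maps $dX(T_pM)$ onto $\R^{2n+1}$. On a neighborhood $M_0$ of $p$ in $M$ we have $\mathsf A(X-X(p))=x+i\varphi(x)$, where $x$ ranges over a ball of $\R^{2n+1}$ and $|D\varphi|\le1/2$. We orient $M_0$ by $x$. For $u\in C_c(M_0)$ define entire functions
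\[
E_\tau(Y)=(\tau/\pi)^{n+\frac12}\det\mathsf A\;e^{-\tau\,\mathsf AY\cdot\mathsf AY},\qquad G_\tau u(Y)=\int_Mu\,E_\tau(Y-X)\,\omega .
\]
They have the following properties as $\tau\to+\infty$.
\begin{itemize}
\item[(G1)] $(G_\tau u)\circ X\to u$ uniformly on compact subsets of $M_0$.
\item[(G2)] If $K_1,K_2\subset M_0$ are disjoint compact sets, then $X(K_1),X(K_2)$ have neighborhoods $W_1,W_2$ such that $E_\tau(Y_1-Y_2)\to0$ uniformly on $W_1\times W_2$.
\item[(G3)] $\partial_\beta G_\tau u=G_\tau\cL_\beta u$ if $u\in C_c^1(M_0)$.
\end{itemize}
To check this, note that for two points of $M_0$ with coordinates $x,x'$, the real part of the exponent is at most $-\frac34\tau|x-x'|^2$. This gives (G2). It also justifies passing to the limit after the substitution $x'=x+y/\sqrt\tau$. Then (G1) follows from the uniform continuity of $u$ and $D\varphi$ on compact sets and from the formula
\[
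\det(I+iS)\int_{\R^{2n+1}}e^{-(y+iSy)\cdot(y+iSy)}\,dy=\pi^{n+\frac12},\qquad S\text{ real},\ |S|<1 .
\]
Property (G3) follows from \eqref{stokes}.

\subsection{Adapted coordinates}
For $q\in M$ define a polynomial automorphism of $\C^N$ by
\[
C_q(z,w)=q+\Bigl(z,\;w+\theta(q)\cdot z+\tfrac12\sum\Phi_{jk}(q)z_jz_k\Bigr).
\]
Taylor's formula and \eqref{Phi} give
\begin{equation}\label{taylor}
\rho(C_q(z,w))=2\re(\rho_w(q)w)+\ell_q(z)+o(|z|^2+|w|),
\end{equation}
locally uniformly in $q$. Here $\ell_q$ is the Levi form in the basis $T_j(\theta(q))$. Since $\rho\circ C_q$ is $C^2$, it follows that for fixed $q$
\begin{equation}\label{scale}
t^{-1}\rho\bigl(C_q(\sqrt t\,z,tw)\bigr)\longrightarrow2\re(\rho_w(q)w)+\ell_q(z)\qquad(t\downarrow0)
\end{equation}
in the $C^2$ norm on compact sets.

\section{Stationary discs for hypersurfaces of class $C^2$}

\subsection{The Morera condition}
Stationarity and the Morera condition do not change when $\rho$ is multiplied by a smooth nonvanishing real function. They are also invariant under a biholomorphism $\Lambda$ defined near the closed disc. Indeed, if $f$ is stationary for $r=\rho\circ\Lambda$, then $\Lambda\circ f$ is stationary for $\rho$, with the same $\lambda$ and with $\tilde g=g\,\Lambda'(f)^{-1}$. Moreover,
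\[
\zeta\lambda\,r_{ZZ}(V,V)=\zeta\lambda\,\rho_{ZZ}(\Lambda'V,\Lambda'V)+\tilde g\cdot\Lambda''(V,V),
\]
and the last term belongs to $\mathcal A$.

Put $e=(1,0,\dots,0)$, $r^0=\langle Z,Z\rangle-1$ and
\[
\mathcal B=\{|Z_1|<2,\ |(Z_2,\dots,Z_N)|<1/2\}.
\]
The following proposition is the core of the paper.

\begin{proposition}\label{core}
There is $\sigma>0$ with the following property. Let $r$ be a real function with $r(e)=0$ and $\|r-r^0\|_{C^2(\overline{\mathcal B})}\le\sigma$. Suppose that all stationary discs $f\colon\overline\Delta\to\mathcal B$ of $\{r=0\}$ with $f(0)=0$ satisfy the Morera condition. Then $\{r=0\}$ is spherical at $e$.
\end{proposition}

\subsection{The circular representation}
We prove Proposition~\ref{core} in six steps. Let $\|\cdot\|$ be the norm of $L^2(\T)$ for the normalized arc length, and let $H^2$ be the Hardy space, scalar or vector valued. The norm of $W^{1,2}(\T)$ is given by $\|x\|_1^2=\|x\|^2+\|\partial_\phi x\|^2$, where $\zeta=e^{i\phi}$. Recall that
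\begin{equation}\label{sob}
\sup|x|\le2\|x\|_1,\qquad \sup|x|^2\le C\|x\|\,\|x\|_1 .
\end{equation}
We write $r_j=\partial r/\partial Z_j$ and $\Theta=\partial r/r_1$, so that $\Theta_1=1$. Let $\pi$ be the orthogonal projection of $\C^N$ onto $\E=i\R\times\C^n$.

\medskip
\noindent\emph{Step I: construction of the discs.}
We look for $f=\zeta(e+x)$, with $x$ small and holomorphic, such that $r(f)=0$ on $\T$ and $\Theta(f)\in H^2$. Define a $C^1$ map $R(\zeta,x)$ with values in $\R\times\C^n$ by
\[
R_1=\re x_1-\tfrac12r(\zeta(e+x)),\qquad R_j=x_j-\epsilon_j\overline{\Theta_j(\zeta(e+x))}\quad(j\ge2).
\]
For $r=r^0$ we get $R_1=-\frac12\langle x,x\rangle$ and $R_j=x_1x_j/(1+x_1)$. So we can fix $\eta\in(0,\frac1{100})$ such that, for all sufficiently small $\sigma$,
\begin{equation}\label{small}
|D_xR|\le\tfrac1{100},\qquad|R|+|\partial_\phi R|\le\tfrac\eta{200}\qquad\text{on }\T\times\{|x|\le2\eta\}.
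\end{equation}
Below, constants $C$ do not depend on $r$ or $\sigma$, and $\sigma$ is decreased finitely many times.

For $u\in L^2(\T,\R\times\C^n)$ define $Ku\in H^2$ through the Fourier coefficients of $u$:
\[
(Ku)_1=\hat u_1(0)+2\sum_{k>0}\hat u_1(k)\zeta^k,\qquad(Ku)_j=\sum_{k>0}\hat u_j(k)\zeta^k\quad(j\ge2).
\]
The norm of $K$ is at most $2$, both in $L^2$ and in $W^{1,2}$. For $x\in H^2$ and $c\in\E$,
\begin{equation}\label{K}
x=c+Ku\iff\pi(x(0))=c,\quad\re x_1=u_1,\quad\overline{x_j-u_j}\in H^2\ \ (j\ge2).
\end{equation}
Our problem therefore becomes
\begin{equation}\label{bishop}
x=c+KR(\cdot,x),\qquad c\in\E,\quad|c|<\eta/2 .
\end{equation}

The set $\{x\in H^2:\|x\|_1\le\eta\}$ is closed in $L^2$. On it $\|R(\cdot,x)\|_1\le\eta/50$, by \eqref{sob} and \eqref{small}. So the right side of \eqref{bishop} maps this set into itself, and it is a contraction with constant $1/50$ for the $L^2$ distance. Let $x_c$ be the fixed point, and put
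\[
f_c=\zeta(e+x_c),\qquad m_c=\Theta(f_c)\in H^2\cap W^{1,2}.
\]
The map $c\mapsto x_c$ is Lipschitz into $L^2$. By \eqref{sob} it is continuous for the sup norm.

For $r=r^0$ the fixed point is the small constant $x_c^0$ determined by $\pi(x_c^0)=c$ and $e+x^0_c\in Q$. The contraction property gives $\|x_c-x^0_c\|\le C\sigma$, whence
\begin{equation}\label{close}
\sup|x_c-x_c^0|\le C\sqrt\sigma .
\end{equation}

Each disc $f=f_c$ is stationary. Indeed, $\zeta r_1(f)$ is close to $1$ and lies in $W^{1,2}$. Choose $k\in H^2\cap W^{1,2}$ with $\im k=\arg(\zeta r_1(f))$ on $\T$. Then $g_1=e^k$ is invertible in $\mathcal A$, the function $\lambda=g_1/(\zeta r_1(f))$ is positive, and
\[
g=\zeta\lambda\,\partial r(f)=g_1m_c\in\mathcal A^N .
\]

\medskip
\noindent\emph{Step II: the linearized problem.}
Let $A(\zeta)\colon\C^N\to\R\times\C^n$ be real-linear, continuous in $\zeta$, with $|A|\le1/100$. Consider the following problem for $y\in H^2$:
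\begin{equation}\label{lin}
\re y_1=(Ay)_1,\qquad\overline{y_j-(Ay)_j}\in H^2\quad(j\ge2).
\end{equation}
By \eqref{K}, its solutions are exactly the functions $y=(I-KA)^{-1}d$ with $d\in\E$. They satisfy
\begin{equation}\label{near}
d=\pi(y(0)),\qquad\|y-d\|\le|d|/49 .
\end{equation}

The difference $x_{c'}-x_c$ solves \eqref{lin} with
\[
A=A_{c,c'}=\int_0^1D_xR\bigl(\zeta,x_c+t(x_{c'}-x_c)\bigr)\,dt,
\]
so it equals $(I-KA_{c,c'})^{-1}(c'-c)$. Since $A_{c,c'}$ is continuous in $(c,c')$ for the sup norm, the map $c\mapsto x_c$ is $C^1$ into $H^2$. Its differential maps $\E$ isomorphically onto the space $\cJ_c$ of solutions of \eqref{lin} with $A=A_{c,c}$. Writing $f=f_c$, we have
\begin{equation}\label{jacobi}
\cJ_c=\bigl\{y\in H^2:\ \re(\partial r(f)\cdot\zeta y)=0,\ \ d\Theta(f)[\zeta y]\in H^2\bigr\}.
\end{equation}
In the same way $c\mapsto m_c$ is $C^1$ into $H^2$. Its derivative in the direction corresponding to $y$ is $d\Theta(f)[\zeta y]$.

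Put $v_c=f_c'(0)=(1+b(c))e+c$. The real function $b$ is $C^1$, with $|b|\le\eta/200$ and $|Db|\le1/49$. Hence $c\mapsto c/(1+b(c))$ is $C^1$-close to the identity. It follows that $(\tau,c)\mapsto\tau v_c$, $\tau>0$, is a $C^1$ diffeomorphism onto an open cone $\mathcal C$, which contains the ball $\{|v-e|<\eta/8\}$. On $\mathcal C$ we define
\[
h(\tau v_c)=\tau^2,\qquad\mu(\tau v_c)=m_c(0),\qquad\Psi(\tau v_c)=f_c(\tau)\quad(\tau\le1).
\]
The functions $h$ and $\mu$ are $C^1$. The map $\Psi$ is $C^1$ on $\{h<1\}$ and continuous on $\{h\le1\}$. It sends $\{h=1\}$ into $\{r=0\}$, and by \eqref{close}
\begin{equation}\label{id}
|\Psi(v)-v|\le C\sqrt\sigma .
\end{equation}

Fix $c$ and drop it from the notation. Differentiating the definitions in $c$, we obtain, at the point $\tau v$ and for $y\in\cJ$,
\begin{equation}\label{diff}
d\Psi[y(0)]=y(\tau),\qquad d\mu[\tau y(0)]=\bigl(d\Theta(f)[\zeta y]\bigr)(0),\qquad dh[y(0)]=0 .
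\end{equation}
Differentiating in $\tau$, we obtain
\begin{equation}\label{radial}
d\Psi[v]=f'(\tau),\qquad d\mu[v]=0,\qquad dh[\tau v]=2h .
\end{equation}

\medskip
\noindent\emph{Step III: $\Psi$ is holomorphic and $\mu$ is antiholomorphic.}
Let $\mathcal H=\{u\in\C^N:m(0)\cdot u=0\}$. Both $m(0)$ and $v$ are close to $e$, so $m(0)\cdot v\ne0$ and $\C^N=\C v\oplus\mathcal H$. We treat the two summands separately.

Differentiating $r(f)=0$ and $\Theta(f)=m$ in $\phi$ shows that $y=if'$ lies in $\cJ$, with $d\Theta(f)[\zeta y]=i\zeta m'$. Here $y(0)=iv$, so \eqref{diff} gives
\[
d\Psi[iv]=if'(\tau),\qquad d\mu[iv]=0,\qquad dh[iv]=0.
\]
Thus, on $\C v$, the differential $d\Psi$ is complex linear and $d\mu$ is zero.

For $y\in\cJ$, the function $g\cdot y=\lambda\,\partial r(f)\cdot\zeta y$ lies in $H^2$ and has zero real part. So it is an imaginary constant, and
\[
\cJ^0=\{y\in\cJ:\ m\cdot y=0\}
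\]
has real dimension at least $2n$. By \eqref{near}, the map $y\mapsto y(0)$ is injective on $\cJ$. It sends $\cJ^0$ into $\mathcal H$, so it is an isomorphism of $\cJ^0$ onto $\mathcal H$.

We now use the Morera condition. For $j\ge2$ let $V_j=e_j-m_je\in\mathcal A^N$, where $e_j$ is the $j$-th coordinate vector. Then $g\cdot V_j=0$. Polarizing the Morera condition and dividing by $g_1$, we get
\[
B_{jk}:=\frac{r_{ZZ}(f)(V_j,V_k)}{r_1(f)}\in\mathcal A .
\]
Let $y\in H^2$ satisfy $m\cdot y=0$. Then $y=\sum_{k\ge2}y_kV_k$, and the first condition in \eqref{jacobi} holds automatically. Since $d\Theta_j=(dr_j-\Theta_j\,dr_1)/r_1$, we have
\begin{equation}\label{key}
d\Theta_j(f)[\zeta y]=\zeta\sum_{k\ge2}B_{jk}y_k+\Omega_j(y),\qquad
\Omega_j(y)=\frac{\bar\zeta}{r_1(f)}\sum_{k,l}r_{Z_k\bar Z_l}(f)\,(V_j)_k\,\bar y_l .
\end{equation}
The first term on the right lies in $H^2$ and vanishes at $0$. The second is antilinear in $y$. Hence $y\in\cJ^0$ if and only if $\Omega_j(y)\in H^2$ for all $j\ge2$, and this condition is invariant under $y\mapsto iy$.

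So $\cJ^0$ is a \emph{complex} vector space, and $y\mapsto y(0)$ is a complex linear isomorphism onto $\mathcal H$. By \eqref{diff}, $d\Psi$ is complex linear on $\mathcal H$. Also $d\mu_j[\tau y(0)]=\Omega_j(y)(0)$, so $d\mu$ is antilinear on $\mathcal H$. As $\Psi$ and $\mu$ are $C^1$, the assertion follows.

\medskip
\noindent\emph{Step IV: $h$ is a Hermitian form.}
In this step $v$ denotes a variable point of $\mathcal C$. We have seen that $dh$ vanishes at $v$ on $iv$ and on the hyperplane annihilated by $\mu(v)$, and that $dh[v]=2h$. Therefore
\[
\frac{\partial h}{\partial v_j}=\frac{h\,\mu_j}{\mu\cdot v}.
\]
The right side is $C^1$, so $h$ is $C^2$. Since $\mu$ is antiholomorphic,
\[
\frac{\partial^2h}{\partial v_k\partial v_j}=\frac{h\,\mu_k\mu_j}{(\mu\cdot v)^2}-\frac{h\,\mu_j\mu_k}{(\mu\cdot v)^2}=0 .
\]
So the functions $\partial h/\partial v_j$ are antiholomorphic, and the real function $h$ is real-analytic. Its Taylor series has degree at most one in $v$ and at most one in $\bar v$. Being homogeneous of degree two on the connected cone $\mathcal C$, the function $h$ is a Hermitian form.

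By \eqref{close}, $|h(v)-\langle v,v\rangle|\le C\sqrt\sigma$ on the fixed ball $\{|v-e|<\eta/8\}$. So for small $\sigma$ the form $h$ is nondegenerate, and $\{h=1\}$ is linearly equivalent to $Q$.

\medskip
\noindent\emph{Step V: $\Psi$ is injective on $\{h=1\}\cap\mathcal C$.}
Suppose that $f_c(1)=f_{c'}(1)$. Put $y=x_{c'}-x_c$, $d=c'-c$ and $A=A_{c,c'}$. Then $y\in W^{1,2}$ and $y(1)=0$, so $y/(1-\zeta)\in L^2$ by Hardy's inequality. The functions $u_j=\overline{y_j-(Ay)_j}\in H^2$ satisfy $|u_j|\le2|y|$, so $u_j/(1-\zeta)\in L^2$ as well.

If $u\in H^2$ and $u/(1-\zeta)\in L^2$, then $u/(1-\zeta)\in H^2$. Indeed, its Fourier coefficients of negative index are all equal, and hence they vanish. Since $i(1+\zeta)/(1-\zeta)$ is real on $\T$ and $A$ is real-linear, it follows that
\[
\tilde y=i\,\frac{1+\zeta}{1-\zeta}\,y
\]
is another solution of \eqref{lin}. Let $\tilde d=\pi(\tilde y(0))$. The identity $(1-\zeta)\tilde y=i(1+\zeta)y$ and \eqref{near} give
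\[
\|(1-\zeta)\tilde d-i(1+\zeta)d\|\le\tfrac2{49}\bigl(|\tilde d|+|d|\bigr).
\]
The square of the left side equals $2|\tilde d|^2+2|d|^2\ge(|\tilde d|+|d|)^2$. Hence $d=0$, that is, $c=c'$.

\medskip
\noindent\emph{Step VI: the inverse of $\Psi$.}
Put
\begin{gather*}
D=\{\tau v_c:\ \tfrac12<\tau<1,\ |c|<\tfrac\eta4\},\qquad\Sigma=\{v_c:\ |c|\le\tfrac\eta4\},\\
U=\{|\pi(Z)|<\tfrac\eta{32},\ |\re Z_1-1|<\tfrac\eta{32}\}.
\end{gather*}
For small $\sigma$, the hypersurface $\{r=0\}$ is a graph in $U$. It divides $U$ into the connected sets $U^+=U\cap\{r<0\}$ and $U^-=U\cap\{r>0\}$. The set $\partial D\setminus\Sigma$ lies at distance at least $\eta/8$ from $e$, so by \eqref{id} its image misses $U$. Thus $\Psi(\partial D)$ misses $U^\pm$, and the topological degree of $\Psi\colon\overline D\to\C^N$ is constant over each of these sets.

The points $(1\mp\eta/64)e\in U^\pm$ lie inside and outside $D$, respectively. By \eqref{close}, their distance from $\partial D$ is bounded below independently of $\sigma$. By \eqref{id}, the linear homotopy from $\Psi$ to the identity shows that the degree is $1$ over $U^+$ and $0$ over $U^-$. Fibers over $U^\pm$ are compact analytic sets, hence finite, and their points have positive multiplicity. So $\Psi$ omits $U^-$ and maps $D\cap\Psi^{-1}(U^+)$ biholomorphically onto $U^+$.

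Now let $q\in U$ with $r(q)=0$. By compactness, $q\in\Psi(\overline D)$. By Step V, at most one preimage of $q$ lies on $\partial D$. Call it $v^*$, and take any $v^*$ if there is none. If the analytic set $\Psi^{-1}(q)\cap D$ had a component of positive dimension, then the strictly plurisubharmonic function $|v-v^*|^2$ would attain a maximum on it, which is impossible. At an isolated point of $\Psi^{-1}(q)\cap D$ the map $\Psi$ would be open, and so it would take values in $U^-$. Hence $q$ has exactly one preimage, and it lies in $\Sigma$.

We conclude that $\Psi$ is a bijection of $\overline D\cap\Psi^{-1}(U)$ onto $U\cap\{r\le0\}$. It is a homeomorphism because $\overline D$ is compact, and it is biholomorphic in the interior. Its boundary values and those of its inverse are therefore CR. Together with Step IV, this proves Proposition~\ref{core}. \qed

\section{Sphericity of hypersurfaces of class $C^2$}

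We prove Theorem~\ref{equiv} by showing (a)$\Rightarrow$(b)$\Rightarrow$(c), which is the necessity in Theorem~\ref{main}, and then (c)$\Rightarrow$(d)$\Rightarrow$(e)$\Rightarrow$(a), which is the sufficiency.

We need Lewy's extension theorem in the following form. If $\ell_p$ has a positive eigenvalue, then a continuous CR function near $p$ extends holomorphically to the side $\{\rho<0\}$ near $p$, continuously up to $M$. In the class $C^2$ this follows from the polynomial approximation of CR functions \cite{BT} and the maximum principle. Indeed, by \eqref{taylor}, in adapted coordinates this side is filled near $p$ by small domains in parallel complex lines, with boundaries in $M$.

\begin{proof}[Proof of necessity]
(a)$\Rightarrow$(b). Let $H$ be a CR homeomorphism to $Q$, and let $G$ be its inverse. For a local biholomorphism $F$ write $\Gamma_F=(F')^{-1}F''$.

If the Levi form is indefinite, $H$ and $G$ extend to both sides, so they are holomorphic in full neighborhoods. They remain inverse to each other by uniqueness. This proves the last assertion of Theorem~\ref{main}. The defining function $r^0\circ H$ satisfies \eqref{umb} with $\Gamma=\Gamma_H$, because $r^0_{ZZ}=0$. So (b) holds.

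Now let $M$ be strictly pseudoconvex, and choose $\rho$ strictly plurisubharmonic. Then $H$ extends to $\{\rho<0\}$ near $p$, and $G$ extends to the unit ball $\B$ near $H(p)$. The maximum principle on the domains just described gives $|H|\le1$ and $\rho\circ G\le0$. Both inequalities are strict in the interior, since $H$ and $G$ are nonconstant. By boundary uniqueness, the extensions are inverse to each other near $p$ and $H(p)$.

Put $\Gamma=\Gamma_H$, and choose $\kappa$ with $\re(\rho_w(p)\kappa)<0$. Since $\Phi$ is continuous, it suffices to prove the following. Whenever $q_l\in M$ tend to a point $q$ near $p$ and $t_l\downarrow0$, we have along a subsequence
\begin{equation}\label{goal}
P[\Gamma(q_l+t_l\nu)](\theta(q_l))-\Phi(q_l)\to0 .
\end{equation}

Let $\Lambda_l(z,w)=C_{q_l}(\sqrt{t_l}\,z,t_lw)$, so that $\Lambda_l(\nu)=q_l+t_l\nu$. Choose $\psi_l\in\operatorname{Aut}\B$ sending $H(q_l+t_l\nu)$ to $0$, and put
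\[
H_l=\psi_l\circ H\circ\Lambda_l,\qquad G_l=\Lambda_l^{-1}\circ G\circ\psi_l^{-1}.
\]
By \eqref{taylor}, $t_l^{-1}\rho\circ\Lambda_l$ converges locally uniformly to $\rho_\infty=2\re(\rho_w(q)w)+\ell_q(z)$. The domain $\mathcal S=\{\rho_\infty<0\}$ is projectively equivalent to $\B$. The maps $H_l$ are eventually defined on each compact subset of $\mathcal S$, take values in $\B$, and satisfy $H_l(\nu)=0$. So a subsequence converges to a holomorphic map $H_\infty\colon\mathcal S\to\B$.

Next, $\psi_l^{-1}\to H(q)$ locally uniformly on $\B$, because $\psi_l^{-1}(0)\to H(q)\in\partial\B$. So on each compact subset of $\B$, the map $G_l$ is eventually defined, and $G\circ\psi_l^{-1}\to q$ there. By \eqref{taylor}, the values $(z,w)$ of $G_l$ on such a subset eventually satisfy the dilation invariant inequality
\[
2\re(\rho_w(q_l)w)+\delta|z|^2<|\rho_w(q_l)w|,
\]
with a fixed $\delta>0$. It confines $\rho_w(q_l)w$ to a fixed sector, which is conformally a disc, and it bounds $|z|^2$ by $C|w|$. As $G_l(0)=\nu$, the sequence $G_l$ is locally bounded. A subsequence converges to a map $G_\infty$ with $\rho_\infty\circ G_\infty\le0$. The inequality is strict at $0$, and hence everywhere. So $G_\infty$ maps $\B$ into $\mathcal S$, and it is inverse to $H_\infty$.

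Thus $H_\infty\colon\mathcal S\to\B$ is biholomorphic, and therefore linear fractional. For a linear fractional map $F$, the vector $\Gamma_F(V,V)$ is a multiple of $V$, and so $P[\Gamma_F]=0$. Hence $P[\Gamma_{H_l}(\nu)](0)\to0$.

It remains to compute this quantity, using the chain rule
\[
\Gamma_{F\circ\Lambda}(V,V)=\Gamma_\Lambda(V,V)+(\Lambda')^{-1}\Gamma_F(\Lambda'V,\Lambda'V).
\]
This rule shows that the linear fractional factor $\psi_l$ does not affect $P$. At the point $\nu$ we have
\begin{gather*}
\Lambda_l'\,\partial_{z_j}=\sqrt{t_l}\,T_j(\theta(q_l)),\qquad
\Lambda_l''(\partial_{z_j},\partial_{z_k})=t_l\Phi_{jk}(q_l)\,\partial_w,\\
(0,-1)\,(\Lambda_l')^{-1}=t_l^{-1}(\theta(q_l),-1).
\end{gather*}
It follows that $P[\Gamma_{H_l}(\nu)](0)$ equals the left side of \eqref{goal}. This proves (b).

\smallskip
(b)$\Rightarrow$(c). Let $U$ be a neighborhood of $p$ on which (b) holds, and let $\alpha,\beta,\chi,W,F$ be as in Definition~\ref{weak}. Put $u(Z,\xi)=P[\Gamma(Z)]_\alpha(\xi)$ and $X_t=X+t(\nu,0)$, and consider
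\[
I(t)=\int_M\chi\,(u\,\partial_\beta^{2s}F)\circ X_t\;\omega,\qquad0<t\le t_0 .
\]
Here $t_0$ is so small that $I(t)$ is defined and the sets $X_t(M\cap\supp d\chi)$ stay in a compact subset of $W$. By (b), $I(t)$ tends to the integral in \eqref{weakineq} as $t\downarrow0$. Since $dX_t=dX$, the fields $\mathcal W$ and $\cL_\beta$ act on holomorphic functions of $X_t$ as $\partial_w$ and $\partial_\beta$. So \eqref{stokes} gives
\[
I'(t)=-\kappa\int_M(\mathcal W\chi)\,(u\,\partial_\beta^{2s}F)\circ X_t\;\omega .
\]
The functions $u\circ X_t$ are uniformly bounded on $M\cap\supp\chi$, by (b). Cauchy's estimates then give $|I'(t)|\le C\sup_W|F|$, with $C$ independent of $t$ and $F$.

By Lemma~\ref{alg}(i), $\partial_\beta^{2s}u=0$. So \eqref{green} and \eqref{stokes} yield
\[
I(t_0)=-\int_M(\cL_\beta\chi)\sum_{j=0}^{2s-1}(-1)^j\bigl(\partial_\beta^ju\;\partial_\beta^{2s-1-j}F\bigr)\circ X_{t_0}\;\omega ,
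\]
which is also bounded by $C\sup_W|F|$. Integrating $I'$ from $0$ to $t_0$ proves \eqref{weakineq}.
\end{proof}

\begin{proof}[Proof of sufficiency]
(c)$\Rightarrow$(d). Take $\chi$ as in Definition~\ref{weak}, equal to $1$ near $p$, with $M\cap\supp\chi\subset M_0$. Let $W_1,W_2$ be given by (G2) for $K_1=\{p\}$ and $K_2=M\cap\supp d\chi$. Apply \eqref{weakineq} with $W=W_2$ to $F=E_\tau(Y-\cdot)$, where $Y\in W_1$. Since $2s$ is even, we obtain, for each admissible pair,
\begin{equation}\label{gauss}
\partial_\beta^{2s}G_\tau(\chi\Phi_\alpha)\to0\quad\text{uniformly on }W_1\quad\text{as }\tau\to\infty .
\end{equation}
By Lemma~\ref{alg}(ii), there are holomorphic $\Gamma_l$ such that $G_l(\chi\Phi)-P[\Gamma_l]\to0$ uniformly near $X(p)$. Now (G1) gives (d).

\smallskip
(d)$\Rightarrow$(e). Let $f$ be a stationary disc in a neighborhood of $p$ on which (d) holds, and let $V\in\mathcal A^N$ satisfy $g\cdot V=0$. Then $V$ is complex tangent to $M$ along $f(\T)$. By the computation behind \eqref{umb},
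\[
\zeta\lambda\,\rho_{ZZ}(f)(V,V)=\lim_{l\to\infty}g\cdot\Gamma_l(f)(V,V)
\]
uniformly on $\T$. The functions on the right belong to $\mathcal A$, and so does their limit.

\smallskip
(e)$\Rightarrow$(a). We make linear changes of $z$ and of $w$, and replace $\rho$ by $-\rho$ if necessary, so that the limit in \eqref{scale} for $q=p$ becomes $\sum_{j=1}^n\epsilon_j|z_j|^2-\im w$. Put $w'=w/(2i)-z_1$, and consider the projective map
\[
Z=\frac{(1-z_1,\,z_2,\dots,z_n,\,w')}{1+w'} .
\]
It sends $0$ to $e$, and its inverse is holomorphic on $\{Z_N\ne1\}\supset\overline{\mathcal B}$. A direct computation gives
\[
r^0(Z)=|1-Z_N|^2\Bigl(\sum_{j=1}^n\epsilon_j|z_j|^2-\im w\Bigr).
\]
Composing this inverse with the linear changes and with the maps in \eqref{scale}, we obtain biholomorphisms $\Lambda_t$ defined near $\overline{\mathcal B}$. They satisfy $\Lambda_t(e)=p$, the sets $\Lambda_t(\overline{\mathcal B})$ shrink to $p$, and
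\[
r^t:=t^{-1}|1-Z_N|^2\,\rho\circ\Lambda_t\longrightarrow r^0\quad\text{in }C^2(\overline{\mathcal B})\quad\text{as }t\downarrow0 .
\]
By (e) and the invariance of the Morera condition, Proposition~\ref{core} applies to $r^t$ for small $t$. Hence $M$ is spherical at $p$. This completes the proof of Theorems~\ref{main} and~\ref{equiv}.
\end{proof}

\begin{remark}\label{test}
The proof shows that (c) implies \eqref{gauss} for every cutoff $\chi$ with sufficiently small support which equals $1$ near $p$. It also shows that \eqref{gauss} for one such cutoff implies (d). So \eqref{gauss} is itself a criterion for sphericity, expressed by explicit integrals of the $2$-jet of $\rho$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{distr}]
Here $M$ is of class $C^{s+2}$, so $\Phi$ and the coefficients of $\cL_\beta$ are of class $C^s$. Let $\chi,W,F$ be as in Definition~\ref{weak}. Integrating by parts $s$ times and using the Leibniz rule, we get
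\begin{equation}\label{parts}
\int_M\chi\,\Phi_\alpha\,(\partial_\beta^{2s}F)\circ X\;\omega=(-1)^s\int_M\cL_\beta^s\Phi_\alpha\;\cL_\beta^s(\chi\,F\circ X)\;\omega+\mathcal E(F).
\end{equation}
Every term of $\mathcal E(F)$ contains a derivative of $\chi$, so $|\mathcal E(F)|\le C\sup_W|F|$. Thus \eqref{distreq} implies \eqref{weakineq}, and $M$ is then spherical at $p$ by Theorem~\ref{main}.

Conversely, let $M$ be spherical at $p$, so that \eqref{weakineq} holds. Fix $\chi$ as in the proof of (c)$\Rightarrow$(d), and let $\psi\in C_c^s(M)$ be supported in the interior of $\{\chi=1\}$. Take $F=G_\tau\psi$. By (G2), $F\to0$ uniformly on some neighborhood $W$ of $X(M\cap\supp d\chi)$. So the left side of \eqref{parts} and $\mathcal E(F)$ both tend to zero. By (G3) and (G1), $\cL_\beta^s(\chi\,F\circ X)\to\cL_\beta^s(\chi\psi)=\cL_\beta^s\psi$ uniformly. This gives \eqref{distreq}.

Finally, if $M$ is of class $C^{2s+2}$, then $s$ more integrations by parts show that \eqref{distreq} is equivalent to the pointwise equation \eqref{curv}. For $n\ge2$ this is the last assertion of the theorem.
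\end{proof}

\begin{thebibliography}{BDL2}

\bibitem[BT]{BT} M.~S. Baouendi and F. Treves, \emph{A property of the functions and distributions annihilated by a locally integrable system of complex vector fields}, Ann. of Math. 113 (1981), 387--421.

\bibitem[BDL1]{BDL1} F. Bertrand, G. Della Sala and B. Lamel, \emph{Extremal discs and Segre varieties for real-analytic hypersurfaces in $\C^2$}, arXiv:2009.06049.

\bibitem[BDL2]{BDL2} F. Bertrand, G. Della Sala and B. Lamel, \emph{A sphericity criterion for strictly pseudoconvex hypersurfaces in $\C^2$ via invariant curves}, arXiv:2501.08842.

\bibitem[BC]{BC} L. Blanc-Centi, \emph{Stationary holomorphic discs glued to a Levi non-degenerate hypersurface}, arXiv:math/0612151.

\bibitem[BD]{BD} J. Bland and T. Duchamp, \emph{Moduli for pointed convex domains}, Invent. Math. 104 (1991), 61--112.

\bibitem[Ca]{Ca} \'E. Cartan, \emph{Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes}, Ann. Mat. Pura Appl. 11 (1932), 17--90.

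\bibitem[Ch]{Ch} S.~S. Chern, \emph{On the projective structure of a real hypersurface in $C_{n+1}$}, Math. Scand. 36 (1975), 74--82.

\bibitem[CM]{CM} S.~S. Chern and J.~K. Moser, \emph{Real hypersurfaces in complex manifolds}, Acta Math. 133 (1974), 219--271.

\bibitem[DT]{DT} J. Detraz and J.-M. Tr\'epreau, \emph{Une caract\'erisation des quadriques hermitiennes dans $\C^n$}, J. Analyse Math. 55 (1990), 51--58.

\bibitem[HW]{HW} F.~R. Harvey and R.~O. Wells, Jr., \emph{Holomorphic approximation and hyperfunction theory on a $C^1$ totally real submanifold of a complex manifold}, Math. Ann. 197 (1972), 287--318.

\bibitem[Kh]{Kh} Yu.~V. Khurumov, \emph{Boundary smoothness of proper holomorphic mappings of strictly pseudoconvex domains}, Mat. Zametki 48 (1990), 149--150.

\bibitem[KZ1]{KZ1} I. Kossovskiy and D. Zaitsev, \emph{Real-analytic coordinates for smooth strictly pseudoconvex CR-structures}, arXiv:1906.09989.

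\bibitem[KZ2]{KZ2} I. Kossovskiy and D. Zaitsev, \emph{Sphericity and analyticity of a strictly pseudoconvex hypersurface in low regularity I}, arXiv:2506.20177.

\bibitem[L1]{L1} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem[L2]{L2} L. Lempert, \emph{Holomorphic invariants, normal forms, and the moduli space of convex domains}, Ann. of Math. 128 (1988), 43--78.

\bibitem[Me]{Me} J. Merker, \emph{Vanishing Hachtroudi curvature and local equivalence to the Heisenberg pseudosphere}, arXiv:0910.2861.

\bibitem[Pi]{Pi} S. Pinchuk, \emph{The scaling method and holomorphic mappings}, Proc. Sympos. Pure Math. 52, Part 1 (1991), 151--161.

\bibitem[Su]{Su} A. Sukhov, \emph{On holomorphic mappings of strictly pseudoconvex domains}, arXiv:2104.11919.

\bibitem[Ta]{Ta} N. Tanaka, \emph{On the pseudo-conformal geometry of hypersurfaces of the space of $n$ complex variables}, J. Math. Soc. Japan 14 (1962), 397--429.

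\bibitem[We]{We} S.~M. Webster, \emph{On the reflection principle in several complex variables}, Proc. Amer. Math. Soc. 71 (1978), 26--28.

\end{thebibliography}

\end{document}
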